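\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bs}{\backslash}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\W}{\widetilde{W}}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Convexity and the Computation of Hecke Operators for General
  Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  McConnell and MacPherson showed that their well-tempered complex
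  computes the Hecke operators, in every degree, on the cohomology of
  arithmetic subgroups of $\GL_n$ over a division algebra.  We give a
  short proof of this theorem in its original generality.  The
  well-tempered complex is the set of fiberwise minimal elements of
  one convex set of Hermitian forms, and a least-squares problem
  retracts the convex set onto it in a single step.  The proof does
  not assume Ash's theorem on the well-rounded retract, and it uses
  neither induction on the rank of the minimal vectors nor analyticity
  of the weights.  From the geometry of numbers it needs only
  Minkowski's convex body theorem.
\end{abstract}

\section{Introduction}

\subsection{The Case of Binary Forms}

The whole idea can be seen for $\GL_2(\Z)$.  Let $\cR_1$ be the set of
real quadratic forms $Z[x] = \alpha x_1^2 + 2\beta x_1x_2 + \delta
x_2^2$ such that $Z[x]\geqslant 1$ for every non-zero $x\in\Z^2$.
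These conditions are linear in $(\alpha,\beta,\delta)$, so $\cR_1$ is
convex.  They say that the open ellipse $Z[x]<1$ contains no lattice
point but the origin.  Order the forms by their values, so that a
smaller form has a larger ellipse.  Such an ellipse has room to grow
unless its boundary passes through two independent lattice points,
that is, unless~$Z$ is \emph{well rounded}.  The familiar tree of
well-rounded forms is therefore the set of minimal elements
of~$\cR_1$.

To compute the Hecke operator~$T_2$, one must compare this tree with
the tree for the sublattice $\Z\oplus2\Z$.  Following~\cite{MM}, relax
the condition on the vectors with~$x_2$ odd to $Z[x]\geqslant u$,
where $\frac14\leqslant u\leqslant1$, and call the resulting
set~$\cR_u$.  At $u=\frac14$ the relaxed conditions are redundant,
since they follow from $Z[2x]\geqslant1$.  Thus the minimal elements
of~$\cR_u$ move from the first tree to the second as~$u$ decreases.
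They sweep out the \emph{well-tempered complex}.
Figure~\ref{fig:hex} shows one of its cells.

\begin{figure}
  \begin{center}
    \begin{tikzpicture}
      \draw[thick,fill=black!8] (0,1.2) -- (3,1.2) -- (4.5,0.6) --
        (4.5,-0.6) -- (3,-1.2) -- (0,-1.2) -- cycle;
      \draw[dashed] (3,1.2) -- (3,-1.2);
      \node at (0,-1.65) {$u=1$};
      \node at (3,-1.65) {$u=\frac12$};
      \node at (4.6,-1.65) {$u=\frac14$};
      \node[left] at (0,1.2) {$\beta=\frac12$};
      \node[left] at (0,-1.1) {$\beta=-\frac12$};
    \end{tikzpicture}
  \end{center}
  \caption{The cell $\alpha=1$, $\delta=u$,
    $|\beta|\leqslant\min(u,\frac12)$ for~$T_2$.  It joins an edge of
    the first tree to an edge of the second.}
  \label{fig:hex}
\end{figure}

The conditions are linear in~$Z$ and~$u$ together, so the pairs
$(Z,u)$ satisfying them again form a convex set.  We retract this set
onto the well-tempered complex by sending~$Z$ to the form of least
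norm among those in~$\cR_u$ that lie below~$Z$.  It follows that the
part of the complex over any interval of values of~$u$ is
contractible.  This is what allows cohomology classes to be carried
from one tree to the other.

\subsection{The General Case}

Let~$D$ be a finite-dimensional division algebra over~$\Q$, and
let~$\Gamma_0$ be the stabilizer in $\GL_n(D)$ of a lattice $L_0
\subset D^n$.  The main theorem of McConnell and MacPherson
\cite[Thm.~5]{MM} expresses a Hecke operator on the equivariant
cohomology of~$\Gamma_0$ as a finite composition
\[
T_a = p_*\, {l^{(0)}}^* r^{(1)}_* \cdots {l^{(k-1)}}^* r^{(k)}_*\, q^*,
\]
where the $l^{(i)}$ and $r^{(i)}$ are inclusions of fibers into slabs
of the well-tempered complex.  We prove it as Theorem~\ref{thm:main},
for the same complex and the same maps, with no further restriction
on~$D$, $n$, $L_0$, the weights, the coefficients, or the degree.

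The proof in~\cite{MM} takes Ash's theorem on the well-rounded
retract~\cite{Ash84} as its starting point.  It then goes back into
the~$n$ stages of Ash's retraction and shows that each is continuous
in the weights, using analyticity to separate cases according to
whether the rank of the minimal vectors jumps.  Finiteness of the
complex is deduced from Ash's finiteness theorem, and ties at the last
temperament need an argument of their own.

Here Ash's retraction and its continuity are both replaced by the
least-norm map of Section~\ref{sec:vary}.  In Section~\ref{sec:wtc},
the cells are faces of a convex set, their finiteness comes from one
comparison of volumes, and the last temperament is handled by deleting
redundant inequalities.  The formula for~$T_a$ then telescopes
(Section~\ref{sec:hecke}).  The two remaining sections are
supplements.  Section~\ref{sec:find} explains how to list the cells.
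Section~\ref{sec:ash} recovers the continuity of Ash's own retraction
\cite[Thm.~2]{MM}, although we no longer need it.

\subsection{Related Work}

The well-tempered complex, the substitution $u=1/\tau^2$ that makes
its inequalities linear, and the formula for~$T_a$ are all due to
McConnell and MacPherson~\cite{MM}.  Galt and McConnell~\cite{GaM}
carry the construction to the Borel--Serre boundary, taking the
theorems of~\cite{MM} as input.  For fixed weights, later accounts of
the well-rounded retraction such as \cite{PS} \cite{Ji} proceed rank
by rank, as Ash does.  Different algorithms for Hecke operators appear
in \cite{AR} \cite{Gun} \cite{GuM} \cite{El}.

For constant weights, our convex set is Ryshkov's
polyhedron~\cite{Ry}.  Sch\"urmann~\cite{Sch} derives its local
finiteness from Minkowski's theorem, as we do in
Lemma~\ref{lem:local}.  Its bounded faces are known to be the
well-rounded cells, also over division algebras \cite[\S3]{BCNS}.
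Bounding the index of the sublattice spanned by minimal vectors is a
classical step in reduction theory; compare~\cite{Vor}.

In optimization, the minimal elements of a convex set are called
\emph{efficient points}.  Peleg~\cite{Pel} and Luc~\cite{Luc} proved
contractibility theorems for them, and retracting onto them by solving
a strictly convex problem is a device from that subject; see
also~\cite{Sla}.  We borrow the device but do not invoke those
theorems.  Our contribution is to apply it to well-rounded forms, in a
version that is equivariant and continuous in the weights.


\section{Background on Hermitian Forms}
\label{sec:back}

Our notation mostly follows~\cite{MM}.  Put $S = D\otimes_\Q\R$ and $G
= \GL_n(S)$.  Elements of~$S^n$ are row vectors, and $d = \dim_\R
S^n$.  Identify~$S$ with a product of matrix algebras over~$\R$, $\C$,
and~$\mathbb{H}$, and let~${}^*$ denote conjugate transpose, both
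on~$S$ and on matrices over~$S$.  Then $|x|^2 = \Tr^S_\R(xx^*)$ is a
positive definite quadratic form on~$S^n$.

Let~$E$ be the real vector space of $n\times n$ matrices $Z=Z^*$
over~$S$.  We identify~$Z$ with the real quadratic form $Z[x] =
\Tr^S_\R(xZx^*)$.  For every $n\times n$ matrix~$w$ over~$S$, the form
$x\mapsto|xw|^2$ is in~$E$.  Taking $w\in G$ gives exactly the
positive definite elements of~$E$.  They make up an open convex
cone~$X$, the symmetric space of~$G$.  Write $Y\leqslant Z$ if
$Y[x]\leqslant Z[x]$ for all $x\in S^n$.  The left action $(g\cdot
Z)[x] = Z[xg]$ of~$G$ on~$E$ is linear and preserves this order.

Fix a $\Z$-lattice $L_0\subset D^n$ of rank~$d$, with stabilizer
$\Gamma_0\subset G$.  Normalize volume so that~$L_0$ has covolume~$1$.
\emph{Minkowski's theorem} states that a convex set which is symmetric
about the origin and contains no non-zero point of~$L_0$ has volume at
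most~$2^d$.

Let $\{\omega_j\}$ be a $\Z$-basis of the order $A = \{\omega\in D
\mid \omega L_0\subseteq L_0\}$, and choose~$\kappa$ so that
$|\omega_j y|^2\leqslant\kappa|y|^2$ for all~$j$ and all $y\in S^n$.
Then
\begin{equation} \label{eq:kappa}
  Z[\omega_j x] \leqslant \kappa\, Z[x]
  \qquad\text{for all } x\in S^n \text{ and all } Z\geqslant0
  \text{ in } E.
\end{equation}
For $Z\in X$ this follows by putting $y=xg$, and for the other~$Z$ by
continuity.

A \emph{frame} is a matrix $b\in\GL_n(D)$ whose rows $x_1,\dots,x_n$
lie in~$L_0$.  The~$d$ vectors $\omega_jx_i$ are then a $\Z$-basis of
the sublattice $A^nb\subseteq L_0$ and an $\R$-basis of~$S^n$.
By~\eqref{eq:kappa} and Cauchy--Schwarz, the Gram matrix of any
$Z\geqslant0$ in this basis satisfies
\begin{equation} \label{eq:gram}
  |\text{each entry}| \leqslant \kappa\max_i Z[x_i].
\end{equation}


\section{Retracting as the Weights Vary}
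\label{sec:vary}

\subsection{Statement of the Result}

Let $\Gamma\subseteq\Gamma_0$ have finite index, and let~$I$ be a
compact interval.  It is convenient to work with the reciprocals of
the weights.  Suppose we are given numbers $h_u(x)$, for $u\in I$ and
$x\in L_0-\{0\}$, which are continuous in~$u$, are $\Gamma$-invariant
in~$x$, and satisfy
\[
0 < c_1 \leqslant h_u(x) \leqslant c_2
\]
for two constants $c_1,c_2$.  The \emph{weight} of~$x$ at~$u$ is
$1/h_u(x)$.  It need not be constant along lines.

\begin{definition}
  Let $\cR\subset E\times I$ be the closed set defined by
  \begin{equation} \label{eq:ineq}
    Z[x]\geqslant h_u(x) \qquad\text{for all } x\in L_0-\{0\},
  \end{equation}
  and let $\cR_u\subset E$ be its fiber over~$u$, a convex set.  A
  vector~$x$ is \emph{tight} at $(Z,u)\in\cR$ if equality holds
  in~\eqref{eq:ineq}.  The set of tight vectors is $M(Z,u)$.  The
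  point $(Z,u)$ is \emph{well rounded} if $M(Z,u)$ contains the rows
  of a frame.  For a closed subinterval $J\subseteq I$, possibly a
  point, $\cR_J$ is the part of~$\cR$ over~$J$, and~$\W_J$ is the set
  of well-rounded points of~$\cR_J$.
\end{definition}

Equivalently, $(Z,u)\in X\times J$ lies in~$\W_J$ when the weighted
minimum
\[
m(Z,u) = \min_{x\in L_0-\{0\}} Z[x]/h_u(x)
\]
equals~$1$ and the vectors attaining it span~$S^n$ over~$S$.  So the
fiber $\W_u\subset X$ is the well-rounded retract of \cite{Ash84}
\cite{MM} for the weights at~$u$.

\begin{theorem} \label{thm:retract}
  There is a $\Gamma$-equivariant strong deformation retraction of
  $X\times I$ onto~$\W_I$ which preserves~$u$.  In particular,
  every~$\W_J$ is contractible.
\end{theorem}

\subsection{Minimal Elements}

\begin{lemma} \label{lem:local}
  Let $(Z,u)\in\cR$.
  \begin{enumerate}
  \item[\textup{(a)}] $Z$ is positive definite, and the ellipsoid
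    $Z[x]<c_1$ has volume at most~$2^d$.
  \item[\textup{(b)}] $M(Z,u)$ is finite.  There is a neighborhood of
    $(Z,u)$ in $E\times I$ on which all the
    inequalities~\eqref{eq:ineq} with $x\notin M(Z,u)$ hold strictly.
  \end{enumerate}
\end{lemma}

\begin{proof}
  $Z$ is non-negative on the dense set $\Q L_0$, so $Z\geqslant0$.
  The set $Z[x]<c_1$ is therefore convex, and Minkowski's theorem
  bounds its volume by~$2^d$.  The volume would be infinite if~$Z$
  were degenerate.  This proves~(a).

  All~$Z'$ near~$Z$ satisfy $Z'\geqslant\frac12Z$, so $Z'[x]>c_2$
  whenever $Z[x]>2c_2$.  Only finitely many lattice vectors remain,
  and for these (b) follows by continuity.
\end{proof}

\begin{lemma} \label{lem:min}
  A point $(Z,u)\in\cR$ is well rounded if and only if~$Z$ is a
  minimal element of~$\cR_u$.
\end{lemma}

\begin{proof}
  Suppose the rows~$x_i$ of a frame are tight, and let $Y\in\cR_u$
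  with $Y\leqslant Z$.  The form $Z-Y\geqslant0$ vanishes at
  every~$x_i$, so it is zero by~\eqref{eq:gram}.

  If $(Z,u)$ is not well rounded, $M(Z,u)$ lies in a proper subspace
  of~$D^n$.  Choose a non-zero $n\times n$ matrix~$w$ over~$D$ with
  $xw=0$ for all tight~$x$, and put $V[x]=|xw|^2$.  By
  Lemma~\ref{lem:local}(b), $Z-\varepsilon V\in\cR_u$ for small
  $\varepsilon>0$.  Hence~$Z$ is not minimal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:retract}}

For $Z\in X$ and $Y\in E$, regarded as real symmetric $d\times d$
matrices, put
\[
\|Y\|_Z^2 = \Tr\bigl((YZ^{-1})^2\bigr).
\]
This is continuous in $(Y,Z)$ and does not depend on the basis, so
$\|g\cdot Y\|_{g\cdot Z} = \|Y\|_Z$ for $g\in G$.  In a basis
orthonormal for~$Z$, it is the sum of the squares of the entries
of~$Y$.  Thus $\|\cdot\|_Z$ is a Euclidean norm on~$E$.  It is
strictly increasing on positive semidefinite forms: in that basis,
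$\|Y+V\|_Z^2 = \|Y\|_Z^2 + 2\Tr(YV) + \|V\|_Z^2$, and
$\Tr(YV)\geqslant0$ when $Y,V\geqslant0$.

For $(Z,u)\in\cR$, the set
\[
Q(Z,u) = \{Y\in\cR_u \mid Y\leqslant Z\}
\]
is closed, convex, and non-empty.  Define
\[
f(Z,u) = \text{the unique point of } Q(Z,u)
\text{ where } \|\cdot\|_Z \text{ is least}.
\]
The map~$f$ is $\Gamma$-equivariant.  Because the norm is strictly
increasing, $f(Z,u)$ is a minimal element of~$\cR_u$.  If~$Z$ is
already minimal, then $Q(Z,u)=\{Z\}$.  By Lemma~\ref{lem:min},
$f(\cdot,u)$ maps~$\cR_u$ onto~$\W_u$ and fixes~$\W_u$ pointwise.

To see that~$f$ is continuous, let $(Z_i,u_i)\to(Z,u)$ in~$\cR$.
Write $f(Z,u)=Z-V$, where $V\geqslant0$, and fix $0<t<1$.  We claim
that
\begin{equation} \label{eq:competitor}
  Z_i-tV\in Q(Z_i,u_i) \qquad\text{for all large } i.
\end{equation}
By Lemma~\ref{lem:local}(b) at the point $(Z-tV,u)\in\cR$, we need
only check the inequalities for the~$x$ that are tight there.  For
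such an~$x$,
\[
(Z-tV)[x] = h_u(x) \leqslant (Z-V)[x],
\]
which forces $V[x]=0$.  Then $(Z_i-tV)[x] = Z_i[x]\geqslant
h_{u_i}(x)$, proving~\eqref{eq:competitor}.

The sequence $f(Z_i,u_i)$ is bounded, since $0\leqslant
f(Z_i,u_i)\leqslant Z_i$.  Any limit point~$Y$ lies in $Q(Z,u)$,
because~$\cR$ is closed, and~\eqref{eq:competitor} gives
$\|Y\|_Z\leqslant\|Z-tV\|_Z$.  Let $t\to1$.  Uniqueness of the point
of least norm shows $Y=f(Z,u)$.  Hence~$f$ is continuous.

Finally, $m$ is continuous on $X\times I$.  Indeed, on the forms
between~$\frac12Z$ and~$2Z$, the bounds $c_1,c_2$ confine the vectors
attaining the minimum to a fixed finite set.  Since~$X$ is convex, the
desired deformation is
\[
(Z,u) \longmapsto
\Bigl((1-t)Z + t\,f\bigl(Z/m(Z,u),\,u\bigr),\ u\Bigr),
\qquad 0\leqslant t\leqslant1.
\]
It restricts to a deformation retraction of the convex set $X\times J$
onto~$\W_J$.  \qed


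\section{The Well-Tempered Complex}
\label{sec:wtc}

\subsection{Definition of the Complex}

Let $\Delta = \{a\in G\mid L_0a\subseteq L_0\}$.  Fix $a\in\Delta$,
put $M_0=L_0a$, and choose a positive integer~$N$ with $NL_0\subseteq
M_0$.  From now on, $\Gamma = \Gamma_0\cap a^{-1}\Gamma_0a$.  This is
the stabilizer of~$M_0$ in~$\Gamma_0$.  It has finite index, since
only finitely many lattices lie between $NL_0$ and~$L_0$.

As in~\cite{MM}, let~$\varphi$ be a positive function on the finite
set $\mathbb{P}(D^n)/\Gamma_0$, viewed as a function on $L_0-\{0\}$,
and assume $\varphi(xa)=\varphi(x)$.  One may always take
$\varphi=1$.  At \emph{temperament} $\tau\geqslant1$, a vector
of~$M_0$ has weight $\varphi(x)$, and any other vector of~$L_0$ has
weight $\tau^2\varphi(x)$.  With $u=1/\tau^2$, this means
\begin{equation} \label{eq:h}
  h_u(x) =
  \begin{cases}
    1/\varphi(x) & \text{if } x\in M_0-\{0\},\\
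    u/\varphi(x) & \text{if } x\in L_0-M_0.
  \end{cases}
\end{equation}
Fix any\footnote{The choice in \cite[Thm.~4]{MM} is
  $\tau_0=N\sqrt{\xi/\eta}$, where~$\xi$ is the maximum of~$\varphi$
  on $M_0-\{0\}$ and~$\eta$ is its minimum on $L_0-M_0$.  This is at
  least~$N$, because $\varphi(Nx)=\varphi(x)$.}  $\tau_0\geqslant N$,
and put $u_{\min}=1/\tau_0^2$ and $I=[u_{\min},1]$.

\begin{definition}
  The \emph{well-tempered complex} is $\W^+=\W_I$, formed with the
  functions~\eqref{eq:h}.
\end{definition}

Since~\eqref{eq:h} is affine in~$u$, every~$\cR_J$ is now convex.  The
fibers~$\cR_1$ and~$\W_1$ are preserved by all of~$\Gamma_0$.

\subsection{Cells as Faces}

A \emph{face} of a convex set~$C$ is a convex subset that contains
every segment in~$C$ whose relative interior it meets.  A face of a
face is a face, and two faces intersect in a face of each.

\begin{theorem} \label{thm:cells}
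  For each closed subinterval $J\subseteq I$, the faces of~$\cR_J$
  contained in~$\W_J$ are compact convex polytopes, and they
  make~$\W_J$ a locally finite regular cell complex.  The
  group~$\Gamma$ permutes the cells, with finite stabilizers and
  finitely many orbits.
\end{theorem}

\begin{proof}
  For a frame~$b$ with rows~$x_i$, let~$F_b$ be the set of points
  of~$\cR_J$ where all the~$x_i$ are tight.  This is a closed face
  of~$\cR_J$, and it is bounded by~\eqref{eq:gram}.  The~$F_b$
  cover~$\W_J$, and the cover is locally finite by
  Lemma~\ref{lem:local}(b).  Consider only frames with
  $F_b\ne\varnothing$.

  By Lemma~\ref{lem:local}(b) and compactness, all but finitely many
  of the inequalities~\eqref{eq:ineq} hold on a neighborhood of~$F_b$.
  The exceptional ones, together with the equations
  $Z[x_i]=h_u(x_i)$ and the condition $u\in J$, define a convex
  polyhedron in which~$F_b$ is open and closed.  So~$F_b$ is that
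  polyhedron, and is a polytope.  The~$F_b$ and their faces thus form
  a locally finite complex of polytopes.  Every face of~$\cR_J$
  contained in~$\W_J$ is among them, since it lies in any~$F_b$ that
  meets its relative interior.

  The stabilizer of a cell fixes its barycenter.  It therefore
  preserves a positive definite form on~$L_0$, and so is finite.

  For the orbits, take $(Z,u)\in F_b$.  By~\eqref{eq:kappa}, the
  ellipsoid $Z[x]\leqslant\kappa c_2$ contains the convex hull of the
  vectors $\pm\omega_jx_i$.  The hull has volume
  $2^d\,[L_0:A^nb]/d!$, so Lemma~\ref{lem:local}(a) gives
  \[
  [L_0b^{-1}:A^n] = [L_0:A^nb] \leqslant d!\,(\kappa c_2/c_1)^{d/2}.
  \]
  This leaves finitely many possibilities for the lattice $L_0b^{-1}$,
  which determines the coset $b\Gamma_0$.  Hence the frames fall into
  finitely many cosets~$b\Gamma$.  As $F_{b\gamma}=\gamma^{-1}\cdot
  F_b$ for $\gamma\in\Gamma$, there are finitely many orbits of cells.
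\end{proof}

\begin{remark}
  By Lemma~\ref{lem:local}(b), the cell with $(Z,u)$ in its relative
  interior is cut out of~$\cR_J$ by the equalities that hold at
  $(Z,u)$.  An open cell is thus specified by its set of tight vectors
  and by which endpoint of~$J$, if either, it lies over.  These are
  the cells of \cite[\S4.3]{MM}.  An element of~$\Gamma$ preserving a
  simplex of the barycentric subdivision fixes it pointwise, so the
  subdivision gives a finite cell structure on $\Gamma\bs\W_J$.
\end{remark}

\subsection{Critical Temperaments}

Since~$\Gamma$ preserves~$u$, the vertices of~$\W^+$ have only
finitely many $u$-coordinates.  These are the \emph{critical
  temperaments}.  We list them in order of
increasing~$\tau$:\footnote{In \cite[\S4.4]{MM} they are listed by
  increasing~$u$.  The order used here is the one in which the maps of
  \cite[Thm.~5]{MM} compose.}
\[
1 = u^{(0)} > u^{(1)} > \dots > u^{(k)} = u_{\min}.
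\]
Put $J_i=[u^{(i)},u^{(i-1)}]$.  The two end fibers of $\cR_{J_i}$ are
faces of it, so we have $\Gamma$-equivariant inclusions of
subcomplexes
\[
\W_{u^{(i-1)}} \xhookrightarrow{\ l^{(i-1)}\ } \W_{J_i}
\xhookleftarrow{\ r^{(i)}\ } \W_{u^{(i)}}.
\]

\subsection{The Last Temperament}

\begin{theorem} \label{thm:last}
  The map $Z\mapsto a\cdot Z$ is an isomorphism of cell complexes
  $\W_{u_{\min}}\to\W_1$.
\end{theorem}

\begin{proof}
  At $u=u_{\min}$, the inequality for $x\notin M_0$ follows from the
  one for $Nx\in M_0$, because
  \[
  Z[x] = N^{-2}Z[Nx] \geqslant N^{-2}/\varphi(x)
  \geqslant u_{\min}/\varphi(x).
  \]
  So $Z\in\cR_{u_{\min}}$ exactly when $Z[ya]\geqslant1/\varphi(ya) =
  1/\varphi(y)$ for all $y\in L_0-\{0\}$, that is, when $a\cdot
  Z\in\cR_1$.  The action of~$a$ is a linear isomorphism of ordered
  spaces.  It matches faces with faces and minimal elements with
  minimal elements.  Now apply Lemma~\ref{lem:min}.
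\end{proof}


\section{Computing Hecke Operators}
\label{sec:hecke}

\subsection{Equivariant Cohomology and the Hecke Operator}

Let~$\rho$ be a left $\Gamma_0$-module.  Let~$B_\bullet$ be the
standard free resolution of~$\Z$ for the group $\GL_n(D)$, which
contains~$\Gamma_0$ and~$a$.  For a $\Gamma$-space~$U$, the
equivariant cohomology $H^*_\Gamma(U;\rho)$ is the cohomology of
$\Hom_\Gamma(B_\bullet\otimes C_\bullet(U),\rho)$, and likewise
for~$\Gamma_0$.  Here $C_\bullet$ denotes singular chains, which may
be replaced by cellular chains on a cell complex.  An equivariant map
between contractible spaces induces an isomorphism on these groups
\cite[VII.7]{Br}.

The Hecke correspondence consists of the two maps $p,q:\Gamma\bs
X\to\Gamma_0\bs X$ induced by $Z\mapsto Z$ and $Z\mapsto a\cdot Z$.
To pull back along~$q$, one needs the action of~$a$ on the
coefficients, in the form of an additive map $\theta:\rho\to\rho$ with
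$\theta(a\gamma a^{-1}v)=\gamma\,\theta(v)$ for $\gamma\in\Gamma$.  We
allow any such~$\theta$.  For a right $\Delta$-module, with $\gamma
v=v\gamma^{-1}$, it is $\theta(v)=va$.  For a left $\Delta$-module on
which~$a$ is invertible, it is $\theta(v)=a^{-1}v$.  The remark after
Theorem~\ref{thm:main} treats arbitrary left $\Delta$-modules.

The pullback and the transfer are given on cochains by
\begin{equation} \label{eq:pq}
  (q^*\psi)(\sigma) = \theta\bigl(\psi(a\sigma)\bigr),
  \qquad
  (p_*\psi)(\sigma) = \sum_{\gamma\in\Gamma_0/\Gamma}
  \gamma\,\psi(\gamma^{-1}\sigma).
\end{equation}
The \emph{Hecke operator} on $H^*_{\Gamma_0}(X;\rho)$ is $T_a=p_*q^*$.
By Theorem~\ref{thm:last} and the $\Gamma_0$-invariance of~$\W_1$, the
same formulas, applied to cellular cochains, define
\begin{align*}
  q^* &: H^*_{\Gamma_0}(\W_1;\rho)\to H^*_\Gamma(\W_{u_{\min}};\rho),\\
  p_* &: H^*_\Gamma(\W_1;\rho)\to H^*_{\Gamma_0}(\W_1;\rho).
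\end{align*}

\subsection{The Formula}

As in \cite[\S5.1]{MM}, a computation is \emph{in finite terms} if it
takes place on complexes with finitely many orbits of cells and finite
stabilizers.  When the orders of the stabilizers are invertible
on~$\rho$, one may omit~$B_\bullet$, and a cochain is a finite list of
elements of~$\rho$.  Otherwise the cohomology of the finite
stabilizers enters in the usual way \cite[VII.7]{Br}.

\begin{theorem}[{\cite[Thm.~5]{MM}}] \label{thm:main}
  Restriction identifies $H^*_{\Gamma_0}(X;\rho)$ with
  $H^*_{\Gamma_0}(\W_1;\rho)$.  Each pullback ${r^{(i)}}^*$ on
  $H^*_\Gamma(\,\cdot\,;\rho)$ has an inverse~$r^{(i)}_*$.  In every
  degree, the Hecke operator is given in finite terms by
  \[
  T_a = p_*\,{l^{(0)}}^* r^{(1)}_*\, {l^{(1)}}^* r^{(2)}_* \cdots
  {l^{(k-1)}}^* r^{(k)}_*\,q^*.
  \]
\end{theorem}

\begin{proof}
  Let $\iota_i:\W_{u^{(i)}}\to X$ be the inclusion and
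  $\pi_i:\W_{J_i}\to X$ the projection.  All these spaces are
  contractible by Theorem~\ref{thm:retract}, so $\iota_i^*$
  and~$\pi_i^*$ are isomorphisms on~$H^*_\Gamma$, and~$\iota_0^*$ is
  also one on~$H^*_{\Gamma_0}$.  Since $\pi_i\,r^{(i)}=\iota_i$ and
  $\pi_i\,l^{(i-1)}=\iota_{i-1}$, the map ${r^{(i)}}^*$ is invertible
  and
  \[
  {l^{(i-1)}}^*r^{(i)}_* = \iota_{i-1}^*(\iota_i^*)^{-1}.
  \]
  The product of these maps is $\Phi=\iota_0^*(\iota_k^*)^{-1}$.
  By~\eqref{eq:pq}, $q^*\iota_0^*=\iota_k^*q^*$ and
  $p_*\iota_0^*=\iota_0^*p_*$.  Therefore
  \[
  p_*\Phi\,q^*\iota_0^* = p_*\iota_0^*q^* = \iota_0^*\,T_a,
  \]
  which is the formula.  It is in finite terms by
  Theorem~\ref{thm:cells}.
\end{proof}

\begin{remark}
  If~$\rho$ is any left $\Delta$-module, the map $v\mapsto av$ defines
  a transfer along~$q$, namely $(q_*\psi)(\sigma)=\sum\gamma
  a\,\psi(a^{-1}\gamma^{-1}\sigma)$, summed over
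  $\gamma\in\Gamma_0/a\Gamma a^{-1}$.  In this convention the Hecke
  operator is $q_*p^*$.  The identity
  $\Phi=\iota_0^*(\iota_k^*)^{-1}$ computes it as $q_*\Phi^{-1}p^*$,
  the same chain read backwards.
\end{remark}

\subsection{Subgroups}

Let $\Gamma'\subseteq\Gamma_0$ have finite index.  The proof of
Theorem~\ref{thm:main} applies unchanged, on the same complex, with
$\Gamma'$ and $\Gamma'\cap a^{-1}\Gamma'a$ in place of~$\Gamma_0$
and~$\Gamma$.  One may also pass to coinduced coefficients, as
in~\cite{MM}.


\section{Finding the Cells}
\label{sec:find}

The proof of Theorem~\ref{thm:cells} leads to a search in the style of
Voronoi~\cite{Vor} that provably terminates.  We make no claim about
its speed.  To have exact arithmetic, choose the involution on~$S$ to
be defined over the real algebraic numbers, and suppose~$\varphi$ is
computable with algebraic values.  Membership in~$\cR$ is then
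decidable: test whether~$Z$ is positive definite, and
check~\eqref{eq:ineq} for the finitely many~$x$ with $Z[x]\leqslant
c_2$.

To compute a non-empty~$F_b$, impose its~$n$ equations and the
condition $u\in J$.  Add the inequalities~\eqref{eq:ineq} one at a
time, until the polyhedron is bounded and all its vertices are
in~$\cR$.  This must happen, since finitely many inequalities
define~$F_b$.  Interleaving these computations over all frames
produces a first non-empty~$F_b$.

The $F_{b'}$ that meet~$F_b$ are those for which the rows of~$b'$ are
all tight at some vertex of~$F_b$.  Compute them in turn, discarding a
frame~$b'$ whenever $b_1^{-1}b'\in\Gamma$ for a frame~$b_1$ already
kept, and repeat with each new frame.  The search ends because there
are finitely many cosets $b\Gamma$ with $F_b\ne\varnothing$.  It finds
all of them because the~$F_b$ are a locally finite closed cover of the
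connected space~$\W_J$.  An element of~$\Gamma$ carrying one cell to
another matches their tight vectors, so it is one of finitely many
matrices $b^{-1}b'$.  This determines the orbits and stabilizers of
all cells.  Taking $J=I$ gives the critical temperaments, and taking
$J=J_i$ gives the slabs.


\section{Continuity of Ash's Retraction}
\label{sec:ash}

Ash's retraction is used in its own right in~\cite{GaM}, so we record
that Lemma~\ref{lem:local} also gives its continuity in the weights.
We return to the general~$h_u$ of Section~\ref{sec:vary}.

The first stage of the retraction rescales~$Z$ to $Z/m(Z,u)$.  For
$1\leqslant j<n$, stage $j+1$ acts on the points of~$\cR$ whose tight
vectors span a subspace of~$D^n$ of dimension at least~$j$.  For a
subspace $P\subset D^n$ of dimension~$j$, let $\cR(P)$ be the set of
points where $M(Z,u)\cap P$ spans~$P$.  On $\cR(P)$, let $V_Z[x]$ be
the squared $Z$-distance from~$x$ to $P\otimes_\Q\R$, and put
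\begin{equation} \label{eq:s}
  s(Z,u) = \inf_{x\in L_0-P}\frac{Z[x]-h_u(x)}{V_Z[x]}.
\end{equation}
The stage shrinks the orthogonal complement of~$P$ by a
factor~$\lambda$ until a vector outside~$P$ is tight.  That is, it
replaces~$Z$ by $Z-(1-\lambda^2)V_Z$, where~$\lambda$ runs linearly
from~$1$ to~$\sqrt{1-s}$.  This formula includes the points that do
not move because a vector outside~$P$ is already tight, since $s=0$
there.

\begin{proposition}[{\cite[Thm.~2]{MM}}]
  Ash's retraction is jointly continuous in the form, the time, and
  the parameter~$u$.
\end{proposition}

\begin{proof}
  We have seen that~$m$ is continuous.  By Lemma~\ref{lem:local}(b),
  the $\cR(P)$ are a locally finite closed cover of the domain of
  stage $j+1$.  As~$V_Z$ is continuous in~$Z$ for fixed~$P$, it
  suffices to show that~$s$ is continuous on each~$\cR(P)$.  The form
  $Z-V_Z$ is degenerate, so by the proof of Lemma~\ref{lem:local}(a)
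  it violates one of the inequalities~\eqref{eq:ineq}.  Hence some
  quotient in~\eqref{eq:s} is less than~$1$, and it stays below some
  $1-\varepsilon$ nearby.  On the other hand, $V_Z\leqslant Z$ shows
  that the quotient for~$x$ is at least $1-c_2/Z[x]$.  Locally,
  then,~$s$ is the minimum of finitely many continuous functions.
\end{proof}


\end{document}
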